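# Finite Size Corrections to All Orders for the Ising Model on Random Graphs with Arbitrary Dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quenched zero-field Ising ferromagnet on an Erdős–Rényi graph with $N$ nodes and mean degree $d$, at any temperature below the critical one. We prove that the mean absolute magnetization has an asymptotic expansion to all orders in $1/N$. Its leading term is the cavity prediction, and the error bounds are uniform from bounded $d$ up to the complete graph. The first coefficient is given as a convergent series, and in closed form for large $d$. For graphs with $N^\gamma$ edges, $1<\gamma\le2$, the cavity prediction has error $O(1/N)$, and this order is exact except possibly at one temperature. We also expand around the Curie–Weiss solution, and find that the replica formula of Barré et al. gives half of the leading correction.

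## 1. Introduction

Theories of spin systems on random networks describe infinite graphs, while the networks to which they are applied are finite. The error made in this way may depend on the dilution, since a graph with few links per node and an almost complete graph have very different geometries.

At finite connectivity, the Ising ferromagnet was solved in [1,2], and the cavity solution was proved by Dembo and Montanari [3]. Its zero-field states were studied in [4,5]. Central limit theorems are known for the magnetization in the uniqueness regime [6] and for the free energy [7], and the critical magnetization is treated in [8]. Corrections of order $1/N$ have been computed non-rigorously, as sums over loops, by Montanari and Rizzo [9] and Ferrari et al. [10].

At diverging connectivity, Bovier and Gayrard [11] proved convergence to the Curie–Weiss model. Gaussian fluctuations in the ordered phase are known for degrees well above $N^{2/3}$ [12] and $N^{1/2}$ [13]. Finer asymptotics exist for the annealed model [14,15], which reduces to a Curie–Weiss model.

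Barré, Ciani, Fanelli, Bagnoli and Ruffo [16] studied the finite size corrections to the quenched magnetization on graphs with $N^\gamma$ edges. They compared a first-order replica formula and the cavity method with simulations. The cavity method was much more accurate, and they left the reason open.

Here we determine these corrections rigorously and to all orders, by one argument that covers finite and diverging connectivity. To our knowledge, even the $O(1/N)$ bound on the error of the cavity magnetization is new in the ordered phase.

The strategy is to remove one spin at a time and iterate the resulting equations. It goes back to Talagrand [17], and gave expansions for the high-temperature Sherrington–Kirkpatrick model in [18]. Our use of concavity follows [3], and our decomposition of observables is Hoeffding's [19]. The additional work is to control the zero-field ordered phase at a polynomial rate, and to prove stability of the linearized equations uniformly in $d$.

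Section 2 defines the model and states the results. Section 3 gives the basic estimates, and Section 4 proves the expansion. Section 5 compares it with the replica calculation, and Section 6 concludes. Two Appendices prove the estimates on the cavity recursion and on concentration.

## 2. The model

Let $G_n$ be the random graph on $\{1,\dots,n\}$ whose edges are present independently with probability $p=d/N$. We need $n\ne N$ only in the proofs. The Gibbs measure is
$$\mu_n(\sigma)\propto\exp\Big(K\sum_{uv\in G_n}\sigma_u\sigma_v\Big),\qquad \sigma_u=\pm1 .$$
Put $\theta=\tanh K$, $m=n^{-1}\sum_u\sigma_u$ and $\mu_n^+=\mu_n(\,\cdot\mid m>0)$. The quenched magnetization is
$$M_N=\mathbb E\,\mu_N(|m|).$$

The ordered phase is $d\theta>1$ [20]. We fix $\epsilon>0$ and assume throughout that
$$d\le N,\qquad d\theta\ge1+\epsilon,\qquad dK\le1/\epsilon. \tag{1}$$
In particular $K\le 1/\epsilon$. All constants are uniform over (1). They may depend on $\epsilon$ and on fixed integer parameters, such as the order of an expansion. An event is *overwhelming* if its complement has probability $O(N^{-\infty})$, meaning $O(N^{-L})$ for every $L$. In the proofs $N$ is large.

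Let $\xi(h)=\operatorname{artanh}(\theta\tanh h)$. For a law $\nu$ on $[0,\infty]$, let $\mathcal T\nu$ be the law of $\sum_i\xi(h_i)$, where the sum has a Poisson($d$) number of independent terms $h_i\sim\nu$. The laws $\mathcal T^r\delta_\infty$ decrease to a fixed point $Q$. We identify a field $h$ with $x=\tanh h$ and also write $x\sim Q$. The cavity prediction is
$$m_{\rm cav}=\mathbb E_Q\,x.$$

Let $\mathcal P_k$ be the simplex of laws on $\{\pm1\}^k$. Write $\nu_x$ for the law of one spin with mean $x$, and $\mu|_S$ for a marginal.

**Theorem 1.** *Let $F$ be a smooth function on $\mathcal P_k$. There are coefficients $a_l(F;d,K)$, independent of $N$ and each bounded on (1), such that for every $L$*
$$\mathbb E F(\mu_N^+|_{1,\dots,k})=\mathbb E F(\nu_{x_1}\otimes\dots\otimes\nu_{x_k})+\sum_{l=1}^{L-1}\frac{a_l(F;d,K)}{N^l}+O(N^{-L}),$$
*where the $x_i\sim Q$ are independent. In particular,*
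$$M_N=m_{\rm cav}+\sum_{l=1}^{L-1}\frac{a_l(d,K)}{N^l}+O(N^{-L}). \tag{2}$$
*The coefficient $a_1(d,K)$ is the convergent series (11).*

By uniformity, $d$ and $K$ may depend on $N$ in any way allowed by (1).

For large $d$, put $b=dK$. Let $m_0>0$ solve $m_0=\tanh(bm_0)$, and let $\Lambda=b(1-m_0^2)<1$.

**Theorem 2.** *Let $d\to\infty$ with $b$ in a compact subset of $(1,\infty)$. Then $m_{\rm cav}$ has an expansion $m_0+m_1/d+m_2/d^2+\cdots$ to all orders, with*
$$m_1=-\frac{b\Lambda m_0^3}{1-\Lambda},$$
$$m_2=-\frac{b\Lambda m_0}{1-\Lambda}\Big[m_1^2+(2+b-3bm_0^2)m_0m_1+\frac b3(1-3m_0^4)+b^2m_0^2(1-2m_0^2)^2\Big].$$
*Moreover,*
$$a_1(d,K)=\frac{m_0\Lambda}{(1-\Lambda)^2}\big[(b-\Lambda)(1-\Lambda)-1\big]+o(1). \tag{3}$$
*The bracket in (3) vanishes at exactly one value $b^*>1$.*

## 3. Estimates in the ordered phase

Consider a chain of spins $\sigma_0,\dots,\sigma_r$, with couplings $K$ and fields $h_1,\dots,h_r\ge0$ on $\sigma_1,\dots,\sigma_r$. Summing over the interior spins leaves a weight proportional to
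$$\exp(J\sigma_0\sigma_r+\alpha\sigma_0+\omega\sigma_r). \tag{4}$$
Each end spin belongs to only one bond, so $|J|+|\alpha|\le K$ and $|\omega-h_r|\le K$. The coupling $J$ does not depend on $h_r$.

Let $W$ be the Wasserstein-1 distance in the variable $x\in[0,1]$. The following is proved in Appendix A.

**Lemma 3.** *(a) We have $m_{\rm cav}\ge c>0$. For each $\delta>0$ there are $C$ and $\lambda<1$ such that $W(\mathcal T^r\nu,Q)\le C\lambda^r$ whenever $\mathbb E_\nu x\ge\delta$.*

*(b) If the fields of the chain are independent with law $Q$, then $J>0$ and $d^r\,\mathbb EJ\le C\lambda^r$.*

A *pool* is a deterministic set of $\lceil N^{1/3}\rceil$ nodes. The next statement is proved in Appendix B.

**Proposition 4.** *There is $\kappa\in(0,1/4]$ such that the following hold for $N-2\sqrt N\le n\le N$.*

*(a) $\mathbb E\mu_n(|m|\le m_{\rm cav}/2)=O(N^{-\infty})$.*

*(b) For each pool $U$ there is a coupling $\pi_U$, depending on $G_n$, of a uniform $u\in U$ and $x\sim Q$ with the following property. If $\sigma,\sigma'$ are independent samples from $\mu_n^+$, then*
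$$\Omega_U(\sigma,\sigma')=\mathbb E_{\pi_U}(\sigma_u-x)(\sigma'_u-x)$$
*satisfies $|\Omega_U|\le N^{-2\kappa}$ with overwhelming probability.*

Write $\|f\|_q$ for the $C^q$ norm on $\mathcal P_k$. Define $P_if(\nu)$ by replacing spin $i$ with an independent spin of mean $x$, evaluating $f$, and averaging over $x\sim Q$. The $P_i$ are commuting projections, bounded on each $C^q$. Put $\bar P_i=1-P_i$.

We call $f$ *centered at $i$* if $P_if=0$. Let $\mathcal C_k$ be the space of smooth functions on $\mathcal P_k$ centered at every site, and let $\mathcal C_0$ be the constants. The next lemma says that each centered site gains a power of $N$.

**Lemma 5.** *Take $n$ as in Proposition 4, and disjoint pools $U_1,\dots,U_j$. Let $\rho$ be a random joint law of the spins in the pools and of $k$ further spins $z$. Suppose that its marginal on the pools is at most $\Gamma$ times that of $\mu_n^+$, where $\Gamma\ge1$ is random. Choose $u_i\in U_i$ uniformly and independently. If $g$ is centered at its first $j$ sites, then*
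$$\big|\mathbb E g(\rho|_{u_1,\dots,u_j,z})\big|\le C\|g\|_j\,N^{-\kappa j}\,\mathbb E\Gamma^j .$$

*Proof.* By Proposition 4(b) and Markov's inequality, the following holds for an overwhelming set of graphs:
$$(\mu_n^+)^{\otimes2}\Big(\prod_{i\in S}|\Omega_{U_i}|\Big)\le CN^{-2\kappa|S|}\qquad\text{for all }S\subset\{1,\dots,j\}.$$
On the other graphs we use $|g|\le\|g\|_0$. Fix a good graph and $\rho$, and draw independent pairs $(u_i,x_i)\sim\pi_{U_i}$.

Expand $g=\bar P_1\cdots\bar P_jg$. For each $i$, any given term uses only one of $u_i$ and $x_i$, so coupling them does not change its expectation. The average of $g$ is therefore the average of
$$\int_{[0,1]^j}\partial_{t_1}\cdots\partial_{t_j}\,g(\rho_t)\,dt,\qquad 
\rho_t(s,z)=\rho\Big(1_z\prod_{i\le j}\frac{1+s_i\,[x_i+t_i(\sigma_{u_i}-x_i)]}2\Big).$$

Put $Y_{S,z}=\rho\big(1_z\prod_{i\in S}(\sigma_{u_i}-x_i)\big)$. Differentiating $\rho_t$ once in each $t_i$, $i\in S$, gives a bounded combination of the $Y_{S',z}$ with $S'\supset S$. By the chain rule, the integrand is at most $C\|g\|_j$ times a sum of boundedly many products $\prod_l|Y_{S_l,z_l}|$. Each product has at most $j$ factors, and its sets $S_l$ cover $\{1,\dots,j\}$.

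For $S'\subset S$, average over the pairs indexed by $S'$ only. Writing the square with two replicas gives
$$\mathbb E_{S'}Y_{S,z}^2\le4^j\,\Gamma^2\,(\mu_n^+)^{\otimes2}\Big(\prod_{i\in S'}|\Omega_{U_i}|\Big)\le C\Gamma^2N^{-2\kappa|S'|},$$
uniformly in the other pairs. Integrate the factors from last to first, using $S'=S_l\setminus\bigcup_{l'<l}S_{l'}$ and the Cauchy–Schwarz inequality. These sets partition $\{1,\dots,j\}$, which proves the bound. ∎

For $f$ on $\mathcal P_k$, define
$$D_s(f)=\mathbb Ef(\mu^+_{N-s}|_{1,\dots,k}).$$
Exchangeability and Lemma 5 give
$$|D_s(f)|\le C\|f\|_kN^{-\kappa k}\qquad(f\in\mathcal C_k,\ s\le2\sqrt N). \tag{5}$$

## 4. The cavity method at finite $N$

We now remove spin 1 and express $D_s$ through $D_{s+1}$. Call a linear operator *tame* if, for some fixed $q_0$ and every $q$, it is bounded from $C^{q+q_0}$ to $C^q$ uniformly on (1).

For a positive weight $w$, let $w\cdot\nu=w\nu/\nu(w)$. Define the commuting operators
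$$Af(\nu)=d\,\mathbb E_Q\big[f((1+\theta x\sigma_1)\cdot\nu)-f(\nu)\big],$$
$$V_if(\nu)=d\,\big[f((1+\theta\sigma_1\sigma_i)\cdot\nu)-f(\nu)\big],\qquad 2\le i\le k.$$
They are tame, because $d\theta$ is bounded and $\theta$ stays away from 1.

The operators $e^{tA}$, $0\le t\le1$, and $(1+A/N)^l$, $l\le N$, average $f(e^{h\sigma_1}\cdot\nu)$ over a compound Poisson or compound binomial field $h$. These fields have uniformly bounded exponential moments of every order, so the operators are bounded on each $C^q$. For $e^A$ the field has law $Q$.

Next, let $\rho$ be a law of $(\sigma_2,\dots,\sigma_k,\tau_1,\dots,\tau_j)$. Let $\rho^*$ be the marginal on $(\sigma_1,\dots,\sigma_k)$ of the law proportional to $\rho\prod_l(1+\theta\sigma_1\tau_l)$. Put
$$\mathcal G_jf=d^j\,\bar P_{\tau_1}\cdots\bar P_{\tau_j}\big[\rho\mapsto f(\rho^*)\big].$$
If the $j$ bonds are given separate strengths $\theta_l$, this expression vanishes whenever one strength is zero. It is thus $d^j$ times the integral of a mixed derivative over $[0,\theta]^j$, so $\mathcal G_j$ is tame.

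We have $\mathcal G_0e^A=P_1$. The linearized cavity operator is
$$\mathcal L=\mathcal G_1e^A,$$
where $\tau_1$ is renamed as site 1. It maps $\mathcal C_k$ to itself.

**Lemma 6.** *For $k,L\ge1$ there is $q$ such that, for $f\in\mathcal C_k$ and $s\le\sqrt N$,*
$$D_s(f)=D_{s+1}(\mathcal Lf)+\sum_{a,k'}N^{-a}D_{s+1}\big(\mathcal R_{a,k'}(s)f\big)+O\big((1+s)^qN^{-L}\|f\|_q\big). \tag{6}$$
*The sum is finite, over integers $a,k'\ge0$ with $k'+2a\ge k$ and $(a,k')\ne(0,k)$. Each $\mathcal R_{a,k'}(s):\mathcal C_k\to\mathcal C_{k'}$ is a polynomial in $s$ with tame coefficients that do not depend on $N$.*

*Proof.* Put $n=N-s$. Let $\partial$ be the set of neighbours of node 1, and $\mu'$ the plus measure of the graph without that node. The law proportional to $\mu'\prod_{u\in\partial}(1+\theta\sigma_1\sigma_u)$ is $\mu_n$ conditioned on $\sum_{u\ge2}\sigma_u>0$. By Proposition 4(a), its expected total variation distance from $\mu_n^+$ is $O(N^{-\infty})$. We use it in place of $\mu_n^+$.

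Regard $f$ of its marginal as a function of $\mu'$, and write $1=P_u+\bar P_u$ successively for $u=k+1,\dots,n$. Stop as soon as $j_0=\lceil L/\kappa\rceil$ factors $\bar P_u$ have been chosen. This gives the identity
$$1=\sum_{|S|<j_0}\ \prod_{u\in S}\bar P_u\prod_{u\notin S}P_u+\sum_{|S|=j_0}\ \prod_{u\in S}\bar P_u\prod_{u\notin S,\ u<\max S}P_u . \tag{7}$$

Now average over $\partial$. A site of $S$ contributes only if it is a neighbour, which has probability $d/N$. A site carrying $P_u$ contributes the operator $1+A/N$, and a site $i\in\{2,\dots,k\}$ contributes $1+V_i/N$. By exchangeability, the first sum in (7) gives
$$\sum_{j<j_0}\binom{N-s-k}{j}N^{-j}\,D_{s+1}\Big(\mathcal G_j\,(1+A/N)^{N-s-k-j}\prod_{i=2}^k(1+V_i/N)f\Big). \tag{8}$$

Consider a term of the second sum, with $\max S=k+l$. Let $z=(\sigma_1,\dots,\sigma_k)$, and let $\rho$ be proportional to $\mu'\prod_{u\in\partial,\,u>k+l}(1+\theta\sigma_1\sigma_u)$. The term equals $N^{-j_0}\mathbb Eg(\rho|_{S,z})$. Here $g$ is built as in (8), but with $\sigma_1$ already among the spins of its argument. It is centered on $S$ and satisfies $\|g\|_{j_0}\le C\|f\|_{2j_0}$.

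The expectation is the same for all $j_0$-subsets of $\{k+1,\dots,k+l\}$. If $l\ge\sqrt N$, we may therefore draw the sites from disjoint pools. Lemma 5 applies with $\Gamma=e^{2K|\partial|}$, whose moments are bounded. There are at most $N^{j_0}$ such terms, and at most $N^{j_0/2}$ terms with $l<\sqrt N$. Hence the second sum is $O(N^{-\kappa j_0}\|f\|_{2j_0})$.

To expand (8), put $X=1+A/N$ and $Y=e^{A/N}$. Then $N^2(X-Y)$ is tame. Expand $X^{N-t}=(Y+(X-Y))^{N-t}$, stopping after $L$ factors $X-Y$ as in (7). The remainder has at most $N^L$ terms, each $N^{-2L}$ times a tame operator. Taylor's formula for the semigroup $e^{tA}$ then gives
$$(1+A/N)^{N-t}=e^A\Big(1-\frac{tA+A^2/2}{N}+\cdots\Big). \tag{9}$$
The coefficients are polynomials in $t$ and $A$, and the remainder is $(1+t)^LN^{-L}$ times a tame operator.

Thus, up to the allowed error, (8) is a finite sum of terms
$$N^{-a}\,c(s)\,D_{s+1}\Big(\mathcal G_je^AA^l\prod_{i\in I}V_i\,f\Big),\qquad I\subset\{2,\dots,k\},\quad |I|\le a,$$
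with $c$ a polynomial. The function inside is centered at the $j$ new sites. It is also centered at each $i\in\{2,\dots,k\}\setminus I$, since $P_i$ commutes with operations that do not involve site $i$. Insert $P_i+\bar P_i$ for $i\in I$, and discard the sites carrying $P_i$. We obtain functions in $\mathcal C_{k'}$ with $k'\ge k-1+j-|I|$.

If $a\ge1$, then $k'\ge k-2a$. If $a=0$, the function is $\mathcal G_je^Af/j!$. This is $P_1f=0$ for $j=0$ and $\mathcal Lf$ for $j=1$, and it has $k'>k$ for $j\ge2$. ∎

To solve (6) we must invert $1-\mathcal L$. The difficulty is that attaching a spin to site 1 also changes the law of the other sites.

**Lemma 7.** *We have $\|\mathcal L^rf\|_q\le C(1+r)\lambda^r\|f\|_{q+3}$ for all $r\ge0$.*

*Proof.* Write $\mathcal L=d\bar P_1\mathcal E$. The operator $\mathcal E$ attaches to site 1 a new spin with a field of law $Q$, sums out the old spin, and averages over the field. By (4), $\mathcal E^rf(\rho)=\mathbb Ef(\rho^{J,\alpha,\omega})$, where
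$$\rho^{J,\alpha,\omega}(\sigma)\propto\sum_\tau\rho(\tau,\sigma_2,\dots,\sigma_k)\,e^{J\tau\sigma_1+\alpha\tau+\omega\sigma_1}.$$
Derivatives of any fixed order in $J$ and $\rho$ are bounded by $Ce^{Ch_r}$, and $h_r$ is independent of $J$. So Lemma 3(b) gives
$$d^r\,\big\|\rho\mapsto\mathbb E[f(\rho^{J,\alpha,\omega})-f(\rho^{0,\alpha,\omega})]\big\|_q\le C\lambda^r\|f\|_{q+1}. \tag{10}$$

Define the projection $\Pi f(\nu)=f(\nu|_1\otimes\nu|_{2,\dots,k})$. Attaching a spin preserves the independence of site 1 from the other sites, and in that case leaves their law unchanged. Hence
$$\Pi\mathcal E=\Pi\mathcal E\Pi,\qquad \Pi\mathcal EP_1=P_1,\qquad \Pi P_1=P_1\Pi=P_1 .$$

Suppose first that $\Pi f=0$. Then $\Pi\mathcal Ef=0$ and $P_1\mathcal Ef=0$, so $\mathcal L^rf=d^r\mathcal E^rf$. Also $f(\rho^{0,\alpha,\omega})=0$. Thus (10) gives $\|\mathcal L^rf\|_q\le C\lambda^r\|f\|_{q+1}$.

For general $f$ and $r\ge1$, the identities above give $\Pi\mathcal L^rf=d^r\bar P_1\Pi\mathcal E^rf$ by induction. On product laws, $f(\rho^{0,\alpha,\omega})$ does not depend on $\rho|_1$, so $\bar P_1$ annihilates it. Thus (10) also gives $\|\Pi\mathcal L^rf\|_q\le C\lambda^r\|f\|_{q+1}$.

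Finally, since $\mathcal L$ preserves the kernel of $\Pi$,
$$\mathcal L^r=\Pi\mathcal L^r+\mathcal L^r(1-\Pi)+\sum_{s<r}\mathcal L^{r-1-s}(1-\Pi)\mathcal L\,\Pi\mathcal L^s .$$
The two bounds, together with $\|\mathcal Lf\|_q\le C\|f\|_{q+1}$, prove the lemma. ∎

*Proof of Theorem 1.* Call a sequence $(f_s)_{s\ge0}$ in $\mathcal C_k$ *admissible* if it does not depend on $N$, and each $\|f_s\|_q$ decays faster than every power of $s$, uniformly on (1). A *term of type $(a,k)$* is an expression
$$N^{-a}\sum_{s\le\sqrt N}D_s(f_s)$$
with $(f_s)$ admissible in $\mathcal C_k$. Its *weight* is $a+\kappa k$. By (5), a term of weight $w$ is $O(N^{-w})$. A term with $k=0$ equals $N^{-a}\sum_{s\ge0}f_s+O(N^{-\infty})$, where the sum is bounded and independent of $N$.

For $k\ge1$, put $g_s=\sum_{t\le s}\mathcal L^{s-t}f_t$. This sequence is admissible by Lemma 7. Since $f_s=g_s-\mathcal Lg_{s-1}$, with $g_{-1}=0$,
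$$\sum_{s\le\sqrt N}D_s(f_s)=\sum_{s\le\sqrt N}\big[D_s(g_s)-D_{s+1}(\mathcal Lg_s)\big]+O(N^{-\infty}).$$
Apply Lemma 6 to each bracket. Up to $O(N^{-L})$, the term becomes a finite sum of terms of types $(a+a',k')$, with $k'+2a'\ge k$ and $(a',k')\neq(0,k)$.

If $a'=0$, the weight grows by at least $\kappa$. If $a'\ge1$, it grows by at least $a'(1-2\kappa)\ge\kappa$. After $\lceil L/\kappa\rceil$ rounds, every term therefore has $k=0$ or is $O(N^{-L})$.

Now write $F=\prod_i(P_i+\bar P_i)F$. The part $P_1\cdots P_kF$ is the leading term of the theorem. Every other part gives a term of type $(0,k')$ with $k'\ge1$. The quantity $k+2a$ never decreases in the procedure, so these parts contribute only positive powers of $1/N$.

Equation (2) is the case $F(\nu)=\nu(\sigma_1)$. Indeed, $\mu_N(|m|)=(1-\mu_N(m=0))\,\mu_N^+(m)$, and Proposition 4(a) applies.

It remains to compute $a_1$. Start from $f(\nu)=\nu(\sigma_1)-m_{\rm cav}\in\mathcal C_1$. Only types with $k+2a\le2$ can contribute at order $1/N$. By (8) and (9), there are three relevant steps:

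- from $(0,1)$ to $(1,0)$, with operator $-P_1\big((s+1)A+A^2/2\big)$;
- from $(0,1)$ to $(0,2)$, with operator $\frac12\mathcal G_2e^A$;
- from $(0,2)$ to $(1,0)$, with operator $P_1P_2V_2$.

Put $R=\sum_{r\ge0}\mathcal L^r$, so that $R^2=\sum_s(s+1)\mathcal L^s$. Then
$$a_1=-P_1AR^2f-\tfrac12P_1A^2Rf+\tfrac12P_1P_2V_2\,R\,\mathcal G_2e^ARf. \tag{11}$$
The series converge geometrically by Lemma 7. ∎

The last term of (11) closes a chain with one edge. It is a sum over loops, of the kind predicted in [9,10].

## 5. Comparison with the replica method

*Proof of Theorem 2.* The $j$-th cumulant of $h\sim Q$ is $d^{1-j}\zeta_j$, where $\zeta_j=\mathbb E(d\,\xi(h))^j$ is bounded. The central moment of order $2l$ is therefore $O(d^{-l})$. Also,
$$d\,\xi(h)=bx-\frac{b^3x(1-x^2)}{3d^2}+\cdots$$
has an expansion in $d^{-2}$ whose coefficients are polynomials in $x$.

Taylor expansion about $h=\zeta_1$ gives, for every $L$,
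$$\zeta_j=(b\tanh\zeta_1)^j+d^{-1}\Phi_{j,L}+O(d^{-L}).$$
Here $\Phi_{j,L}$ is a smooth function of $1/d$, $b$ and finitely many $\zeta_i$. By Lemma 3(a), $\zeta_1$ stays away from zero, so $\zeta_1=bm_0+O(1/d)$.

Suppose that all $\zeta_j$ have been expanded with error $O(d^{-l})$. Since $\Lambda<1$, the equation for $j=1$ determines $\zeta_1$ with error $O(d^{-l-1})$. The other equations then do the same for all $\zeta_j$. This proves the expansion to all orders.

For the first two coefficients, write $\varphi=\tanh$. Then
$$m_{\rm cav}=\varphi(\zeta_1)+\frac{\zeta_2}{2d}\varphi''(\zeta_1)+\frac1{d^2}\Big(\frac{\zeta_3}6\varphi'''(\zeta_1)+\frac{\zeta_2^2}8\varphi''''(\zeta_1)\Big)+O(d^{-3}),$$
where
$$\zeta_1=b\,m_{\rm cav}-\frac{b^2\Lambda m_0}{3d^2}+O(d^{-3}),\qquad \zeta_3=b^3m_0^3+O(d^{-1}),$$
$$\zeta_2=b^2\Big(m_0^2+\frac{2m_0m_1+\Lambda^2m_0^2}d\Big)+O(d^{-2}).$$
Equating powers of $1/d$ gives $m_1$ and $m_2$.

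For (3), we may assume that $b$ converges. Then $Q$ tends to the point mass at $h=bm_0$. The operators $A$, $V_2$ and $\mathcal G_j$ are averages of derivatives in the bond strengths. On smooth functions they converge, in every $C^q$, to the derivatives at zero strength. Lemma 7 allows us to pass to the limit in (11) term by term.

In the limit, $f=\tanh h-m_0$, $A=bm_0\,\partial_h$ and $\mathcal Lf=\Lambda f$. Hence
$$P_1Af=m_0\Lambda,\qquad P_1A^2f=-2b\Lambda m_0^3 .$$
The function $\mathcal G_2e^Af$ becomes a multiple of $g(\nu)=(\nu(\sigma_1)-m_0)(\nu(\sigma_2)-m_0)$. We have $\mathcal Lg=\Lambda g$. Also $P_1P_2V_2g=0$, because $g$ has zero gradient at $\nu_{m_0}\otimes\nu_{m_0}$. Therefore
$$a_1\to-\frac{m_0\Lambda}{(1-\Lambda)^2}+\frac{b\Lambda m_0^3}{1-\Lambda},$$
which is (3), since $bm_0^2=b-\Lambda$.

Finally, $\Lambda=2bm_0/\sinh(2bm_0)$ decreases from 1 to 0 as $b$ increases. So $(b-\Lambda)(1-\Lambda)$ increases from 0 to $\infty$, and equals 1 exactly once. ∎

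As a check, take $d=N$. The theorems give $M_N=m_0-m_0\Lambda/[N(1-\Lambda)^2]+o(1/N)$, which is the result of Laplace's method for the Curie–Weiss model.

We now turn to the scaling of [16]. The graph is undirected, with $N_L\sim N^\gamma/\gamma!$ links on average, and each link has coupling $K=\beta N/N_L$. Thus
$$d=\frac{2N_L}{N-1},\qquad b=\frac{2\beta N}{N-1}.$$
Fix $\beta>1/2$ and $1<\gamma\le2$, and compute $m_{\rm cav}$ with this $d$ and $K$. By (2) and (3), $N(M_N-m_{\rm cav})$ converges to the explicit expression in (3) at $b=2\beta$. The cavity error is therefore exactly of order $1/N$ for every $\gamma$, unless $2\beta=b^*$.

For $\gamma<2$, with $m_0$ evaluated at $b=2\beta$, the expansion around the mean-field solution begins
$$M_N=m_0-2\,\gamma!\,\beta^2\,\frac{m_0^3(1-m_0^2)}{1-2\beta(1-m_0^2)}\,N^{1-\gamma}+O\big(N^{2-2\gamma}+N^{-1}\big). \tag{12}$$
The replica correction $\varepsilon^2\lambda_1$ of [16] is one half of the correction in (12). The disorder average there is factorized over ordered pairs, as if $J_{ij}$ and $J_{ji}$ were independent. This doubles the number of links and halves their strength, and so halves the variance of the local field.

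There are thus two reasons for the lower accuracy of the replica formula. For the undirected graph, its error has the same order $N^{1-\gamma}$ as the effect it describes. Once the factor is corrected, it still omits $m_2/d^2$, which exceeds the cavity error when $\gamma<3/2$ and $m_2\neq0$. More generally, the cavity value contains all the terms $N^{-j(\gamma-1)}$, and the number of these that exceed $1/N$ grows without bound as $\gamma\to1$.

## 6. Conclusions

Throughout the ordered phase, and for every dilution, the cavity solution is the leading term of a complete expansion in $1/N$. The same holds for every smooth function of a finite marginal of the plus state. This accounts for the accuracy observed in [16], and Theorem 2 supplies the next correction beyond the replica formula.

The expansions are asymptotic, and we do not claim that they converge. The constants are not controlled as $d\theta\downarrow1$, where (3) diverges, so the critical window is not covered.

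## Appendix A. Proof of Lemma 3

Let $\nu_t=\mathcal T^t\nu$, and let $\bar x_t$ be the mean of $x$ under $\nu_t$. For $h,h'\ge0$,
$$1-\tanh(h+h')\le(1-\tanh h)(1-\tanh h'). \tag{A.1}$$
It follows that $1-\bar x_{t+1}\le e^{-d\theta\bar x_t}$. Hence $\bar x_t\ge\min(\delta,\delta_\epsilon)$ for all $t$, where $\delta_\epsilon$ is the positive root of $1-y=e^{-(1+\epsilon)y}$. In particular $m_{\rm cav}\ge\delta_\epsilon$. For $t\ge1$, the mean of $h$ under $\nu_t$ is at most $dK$.

For $1\le s\le t$, start from $H_s=y\ge0$ and set $H_l=h_l+\xi(H_{l-1})$, with independent $h_l\sim\nu_l$. Define
$$\chi_{s,t}(y)=d^{t-s}\,\mathbb E\,\frac{\partial H_t}{\partial y}=d^{t-s}\,\mathbb E\prod_{l=s}^{t-1}\xi'(H_l),\qquad \chi_{s,t}=\chi_{s,t}(0).$$
Since $\xi$ is increasing and concave on $[0,\infty)$, the function $\chi_{s,t}(y)$ is nonincreasing. Consequently $\chi_{s,u}\le\chi_{s,t}\chi_{t,u}$ for $s\le t\le u$.

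For $s<t$, (4) gives $H_t=\omega+\operatorname{artanh}(\tanh J\tanh(y+\alpha))$, so
$$\frac{\partial H_t}{\partial y}=\frac{\sinh2J}{\cosh2J+\cosh2(y+\alpha)}. \tag{A.2}$$
Thus $J>0$ and $\chi_{s,t}(y)\ge e^{-2y}\chi_{s,t}$.

Put $I_s=\int h\,\chi_{s,t}(h)\,\nu_s(dh)$. Take independent $h\sim\nu_s$ and $h'\sim\nu_{s+1}$. The definition of $\chi$, and the Mecke formula for the Poisson sum $\nu_{s+1}$, give respectively
$$I_s=d\,\mathbb E\big[h\xi'(h)\,\chi_{s+1,t}(h'+\xi(h))\big],\qquad I_{s+1}=d\,\mathbb E\big[\xi(h)\,\chi_{s+1,t}(h'+\xi(h))\big].$$

The function $\xi(h)-h\xi'(h)$ is nonnegative and increasing. At any fixed $h>0$ it is at least $c(h)K$. The lower bound on $\bar x_s$ and $dK\ge1$ therefore give $d\,\mathbb E[\xi(h)-h\xi'(h)]\ge c$. Also $\xi\le K$ and $\mathbb Ee^{-2h'}\ge e^{-2dK}$. Hence
$$I_{s+1}-I_s\ge c\,\chi_{s+1,t}.$$

Since $I_t\le dK$, summation gives $\sum_{s=2}^t\chi_{s,t}\le C$. For $2\le s\le u$ we obtain
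$$(u-s+1)\chi_{s,u}\le\sum_{t=s}^u\chi_{s,t}\chi_{t,u}\le C^2 .$$
Submultiplicativity now yields $\chi_{s,t}\le C\lambda^{t-s}$ for $s\ge2$, with $\lambda<1$.

Take $\nu=Q$. At $y=0$, the right side of (A.2) is at least $J/\cosh2K$. This proves (b).

For (a), construct $\nu_t$ and $\mathcal T^t\delta_\infty$ on the same Poisson tree of depth $t-2$. Give the leaves independent ordered pairs of fields $h_v\le h_v^+$, with laws $\nu_2$ and $\mathcal T^2\delta_\infty$. The root field is an increasing concave function of the leaf fields. By concavity and the Mecke formula, the mean difference of the two root fields is at most
$$\mathbb E[\chi_{2,t}(h_v)\,h_v^+]\le C\lambda^t.$$
Apply this both to $\nu$ and to $Q$, and use the triangle inequality. ∎

## Appendix B. Proof of Proposition 4

We use three standard inequalities for ferromagnets with nonnegative fields [21,22].

- FKG: increasing functions are positively correlated.
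- Griffiths: products of spins are positively correlated.
- GHS: all second derivatives of $\langle\sigma_u\rangle$ in the fields are nonpositive.

Scale all fields $h_v$ by a common factor. By GHS, $\langle\sigma_u\rangle$ is concave in this factor, and it vanishes at zero. So $\sum_vh_v\operatorname{Cov}(\sigma_u,\sigma_v)\le1$, and
$$\sum_v\operatorname{Cov}(\sigma_u,\sigma_v)\le1/\min_vh_v . \tag{B.1}$$

**Step 1: concentration in a weak field.** Put $B=N^{-1/100}$, and let $N-N^{0.999}\le n\le N$. Let $\mu_n^B$ be the Gibbs measure with uniform field $B$, and put $y_u=\mu_n^B(\sigma_u)\in[0,1]$.

Let $|a_u|\le2$. Tilting by $t\sum_u a_u\sigma_u$ with $|t|\le B/4$ keeps all fields at least $B/2$. By (B.1), the tilted variance of $\sum_ua_u\sigma_u$ is at most $8n/B$. Chernoff's bound gives, for $\eta\le1$,
$$\mu_n^B\Big(\Big|\sum_ua_u(\sigma_u-y_u)\Big|\ge\eta n\Big)\le2e^{-nB\eta^2/16}. \tag{B.2}$$

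The function $\sigma_i+\sigma_j-\sigma_i\sigma_j$ is increasing, so
$$0\le\operatorname{Cov}(\sigma_u,\sigma_i\sigma_j)\le\operatorname{Cov}(\sigma_u,\sigma_i)+\operatorname{Cov}(\sigma_u,\sigma_j).$$
Integrating in the coupling shows that adding an edge changes the vector $(y_u)$ by at most $2K/B$ in $\ell^1$.

For a 1-Lipschitz $\varphi$, the edge-exposure martingale of $n^{-1}\sum_u\varphi(y_u)$ thus has increments at most $C/(NB)$. Its total conditional variance is at most $2pK^2/B^2\le C/(NB^2)$. By Freedman's inequality [23], a deviation $\eta\le1$ has probability at most $2e^{-cNB^2\eta^2}$.

Up to a constant and an error $\eta$, every 1-Lipschitz function on $[0,1]$ is a combination, with coefficients in $[-1,1]$, of the $O(1/\eta)$ ramps $\min(\eta,(y-i\eta)_+)$. Take $\eta=N^{-1/10}$ and control each ramp to accuracy $\eta^2$. Let $\hat\nu$ be the empirical law of the $y_u$, and $\nu$ the law of $y_1$. Then, with overwhelming probability,
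$$W(\hat\nu,\nu)\le CN^{-1/10}. \tag{B.3}$$

**Step 2: identification of $\nu$.** Add a node 0 with random neighbour set $\partial$. Its effective field $h_0$, whose hyperbolic tangent is its magnetization, is
$$h_0=B+\frac12\log\frac{\mu_n^B\big(\prod_{u\in\partial}(1+\theta\sigma_u)\big)}{\mu_n^B\big(\prod_{u\in\partial}(1-\theta\sigma_u)\big)}.$$
By exchangeability and the $\ell^1$ bound above, the law of $\tanh h_0$ is within $C/(NB)$ of $\nu$.

If each spin flip changes a function $F$ by at most $2\ell$, then $\ell\sum_v\sigma_v\pm F$ are increasing, where the sum runs over the variables of $F$. By FKG, $|\operatorname{Cov}(\sigma_u,F)|\le\ell\sum_v\operatorname{Cov}(\sigma_u,\sigma_v)$, as in [24]. Factorizing the two products one spin at a time gives
$$\Big|h_0-B-\sum_{u\in\partial}\operatorname{artanh}(\theta y_u)\Big|\le\theta^2e^{2K|\partial|}\sum_{u<v\in\partial}\operatorname{Cov}(\sigma_u,\sigma_v).$$
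By (B.1), the right side has mean at most $C/(NB)$.

Next replace the Bernoulli indicators of $\partial$ by Poisson variables. Coupling them term by term costs at most $np^2K\le Cp$ in mean. Alternatively, both sums are within $Cd^{-1/2}$ of their common mean in $L^1$. So the cost is at most $C\min(p,d^{-1/2})\le CN^{-1/3}$.

Changing the intensity from $np$ to $d$ costs $C(N-n)/N$, and dropping the field costs $B$. The map $\mathcal T$ is Lipschitz for $W$, with a uniform constant $C_0\ge2$. With (B.3), we conclude that
$$W(\nu,\mathcal T\nu)\le CN^{-1/1000}.$$

Let $\bar y$ be the mean of $\nu$. Keeping the field $B$, and using (A.1) and (B.3), we also get
$$1-\bar y\le(1-\tanh B)\,e^{-(1+\epsilon/2)\bar y}+CN^{-1/10}<e^{-(1+\epsilon/2)\bar y}.$$
Hence $\bar y\ge\delta_{\epsilon/2}$. Lemma 3(a) now gives $W(\nu,Q)\le CC_0^rN^{-1/1000}+C\lambda^r$. Choose $r$ to be a small multiple of $\log N$.

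Together with (B.2) and (B.3), this shows that for some $c>0$, with overwhelming probability,
$$W(\hat\nu,Q),\qquad|m(\sigma)-m_{\rm cav}|,\qquad\Big|\frac1n\sum_u(\sigma_u-y_u)(\sigma'_u-y_u)\Big| \tag{B.4}$$
are all at most $N^{-c}$. Here $\sigma,\sigma'$ are independent samples from $\mu_n^B$. Below, $c$ may decrease from line to line.

**Step 3: the magnetization at zero field.** Now let $n\ge N-2\sqrt N$. By FKG, $\mu_n$ is stochastically dominated by $\mu_n^B$. With spin-flip symmetry, this gives $|m|\le m_{\rm cav}+N^{-c}$ with overwhelming probability.

For the lower bound we use the random-cluster representation [22], in which spins are obtained by giving independent signs to the clusters. Two of its properties are needed. Given any information on the other edges, an edge is open with probability between $\theta$ and $1-e^{-2K}$. Also, the measure increases stochastically when more nodes are wired together. We show that a small piece of one cluster acts as the field $B$.

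Give each pair $e$ an independent uniform variable $\eta_e\in[0,1]$. Call $e$ *strong* if it is an edge of $G_n$ and $\eta_e\le\theta$. Pairs are strong independently with probability $p\theta$.

Explore the strong graph for $t=\lceil N^{0.995}\rceil$ steps. At each step take an active node, or an untouched node if none is active. Query its pairs with the untouched nodes, activate its strong neighbours, and retire it. Let $Z$ be the final active set and $V'$ the untouched set. The set $Z$ lies in one strong cluster. Since $d\theta\ge1+\epsilon$, binomial tail bounds give, with overwhelming probability,
$$|V'|\ge n-Ct,\qquad|Z|\ge\epsilon t/4 .$$

No pair inside $V'$, or between $Z$ and $V'$, has been queried. Query the latter pairs, and let $S\subset V'$ consist of the nodes with a strong pair to $Z$. Given the exploration, $S$ is a Bernoulli subset of density
$$1-(1-p\theta)^{|Z|}\ge1-e^{-2B}.$$
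It is independent of the graph induced on $V'$, which is again Erdős–Rényi.

Given $G_n$, sample the random-cluster configuration one edge at a time, as in [25]. Take first the queried edges, in the order of the queries, and last the edges inside $V'$. Open $e$ when $\eta_e$ is below its conditional probability of being open. The next edge is always chosen using only variables already revealed, so the resulting law is correct.

All queried strong edges are open, so $S$ lies in a single cluster. Conditionally on the edges not inside $V'$, the configuration inside $V'$ therefore dominates the random-cluster measure with $S$ wired.

In the random-cluster representation of the model on $V'$ with field $B$, each node has an edge to a ghost node. The set $S_0$ of nodes whose ghost edge is open is dominated by a Bernoulli set of density $1-e^{-2B}$. Given $S_0$, the remaining edges follow the measure with $S_0$ wired. Thus, up to an error $O(N^{-\infty})$ in probability, the size $|C_{\max}|$ of our largest cluster dominates the size $|C_g|$ of the ghost cluster.

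In the model with field, the total spin is $|C_g|$ plus a conditionally symmetric variable. Therefore
$$\mathbb P(|C_g|<a)\le2\,\mathbb P\Big(\sum_u\sigma_u<a\Big).$$
By (B.4), applied with $|V'|$ nodes, $|C_{\max}|\ge(m_{\rm cav}-N^{-c})n$ with overwhelming probability.

At zero field, the total spin is $\pm(|C_{\max}|+Y)$, with $Y$ conditionally symmetric. The upper bound on $|m|$ forces $Y\le2nN^{-c}$, and symmetry gives the same bound for $|Y|$. Hence
$$\big||m|-m_{\rm cav}\big|\le N^{-c} \tag{B.5}$$
with overwhelming probability. This proves (a).

**Step 4: the overlap.** Couple $\sigma\sim\mu_n$ and $\hat\sigma\sim\mu_n^B$ so that $\sigma\le\hat\sigma$. Condition on $m(\sigma)>0$, which by (a) has probability at least $1/3$ for an overwhelming set of graphs. By (B.4) and (B.5), the two configurations then differ at no more than $N^{1-c}$ sites, with overwhelming probability. Using two independent copies of the coupling, we see that the last bound in (B.4) also holds for samples from $\mu_n^+$.

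For such samples, the array $(\sigma_u,\sigma'_u,y_u)_u$ is exchangeable, so a pool $U$ has the same statistics as a uniformly random subset. Apply Hoeffding's inequality for sampling without replacement [26] to the overlap, and to the ramps of Step 1 with $\eta=N^{-1/20}$. The first and last bounds in (B.4) then hold with averages over $U$.

Let $\pi_U$ be the quantile coupling of $y_u$, for $u$ uniform in $U$, with $x\sim Q$. Then $\mathbb E_{\pi_U}|y_u-x|\le N^{-c}$. Replacing $y_u$ by $x$ changes the overlap by at most $4N^{-c}$, which proves (b). ∎

## References

1. S. N. Dorogovtsev, A. V. Goltsev, J. F. F. Mendes, Phys. Rev. E 66 (2002) 016104.
2. M. Leone, A. Vázquez, A. Vespignani, R. Zecchina, Eur. Phys. J. B 28 (2002) 191.
3. A. Dembo, A. Montanari, *Ising models on locally tree-like graphs*, arXiv:0804.4726.
4. A. Montanari, E. Mossel, A. Sly, *The weak limit of Ising models on locally tree-like graphs*, arXiv:0912.0719.
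5. A. Basak, A. Dembo, *Ferromagnetic Ising measures on large locally tree-like graphs*, arXiv:1205.4749.
6. C. Giardinà, C. Giberti, R. van der Hofstad, M. L. Prioriello, *Quenched central limit theorems for the Ising model on random graphs*, arXiv:1412.5081.
7. A. Coja-Oghlan, D. Kaaser, M. Rolvien, P. Zakharov, K. Zampetakis, *Fluctuations of the Ising free energy on Erdős–Rényi graphs*, arXiv:2601.08590.
8. K.-I. Prodromidis, A. Sly, *Distribution of the magnetization of the critical Ising model on sparse random graphs*, arXiv:2603.28702.
9. A. Montanari, T. Rizzo, *How to compute loop corrections to Bethe approximation*, arXiv:cond-mat/0506769.
10. U. Ferrari, C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi, T. Rizzo, *Finite size corrections to disordered systems on Erdős–Rényi random graphs*, arXiv:1305.3187.
11. A. Bovier, V. Gayrard, J. Stat. Phys. 72 (1993) 643.
12. Z. Kabluchko, M. Löwe, K. Schubert, *Fluctuations of the magnetization for Ising models on Erdős–Rényi random graphs – the regimes of low temperature and external magnetic field*, arXiv:2012.08204.
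13. N. Deb, S. Mukherjee, *Fluctuations in mean-field Ising models*, arXiv:2005.00710.
14. F. Apostel, H. Döring, K. Schubert, *Fine asymptotics of the magnetization of the annealed dilute Curie–Weiss model*, arXiv:2603.09672.
15. P. Eichelsbacher, *Stein's method for the annealed dilute Curie–Weiss model: Berry–Esseen bounds and a critical crossover*, arXiv:2611.35794.
16. J. Barré, A. Ciani, D. Fanelli, F. Bagnoli, S. Ruffo, *Finite size effects for the Ising model on random graphs with varying dilution*, arXiv:0902.0564.
17. M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. I, Springer, 2011.
18. X. Bardina, D. Márquez-Carreras, C. Rovira, S. Tindel, *Higher order expansions for the overlap of the SK model*, arXiv:math/0211422.
19. W. Hoeffding, Ann. Math. Statist. 19 (1948) 293.
20. R. Lyons, Commun. Math. Phys. 125 (1989) 337.
21. R. B. Griffiths, C. A. Hurst, S. Sherman, J. Math. Phys. 11 (1970) 790.
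22. G. Grimmett, *The Random-Cluster Model*, Springer, 2006.
23. D. A. Freedman, Ann. Probab. 3 (1975) 100.
24. C. M. Newman, Commun. Math. Phys. 74 (1980) 119.
25. H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. of Math. 189 (2019) 75.
26. W. Hoeffding, J. Amer. Statist. Assoc. 58 (1963) 13.
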